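\documentclass[english,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\fa{{\mathfrak a}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Mean}{\mathbf E}
\DeclareMathOperator{\Prob}{\mathbf P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential sums over finite local rings]
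{On Hua's inequality and bounds for exponential sums over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial of degree $d$ in $n$ variables over a finite local ring $R$, and let $s$ be the dimension of the critical locus of its leading form over the residue field. For $R=\ZZ/p^m\ZZ$, the decay of the exponential sums of $f$ is the subject of Hua's inequality and of Igusa's conjecture. We study the same question for the finite quotients of $\cO[[t_1,\dots,t_{e-1}]]$, where $\cO$ is the valuation ring of a local field; every finite local ring is such a quotient for some $e$. For large degree and residue characteristic we obtain the decay $|R|^{-(1-\epsilon)(n-s)/d^e}$, uniformly in the coefficients of $f$ and in all rings of large length, and we show that $1-\epsilon$ cannot be replaced by $1+\epsilon$. The proof rests on a bound, again with the optimal exponent, for the number of solutions of polynomial systems in $R$. As a consequence, we extend Hua's inequality, with an exponent of the right order of magnitude, to all finite rings with a given number of generators.
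\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finite commutative ring and $f$ a polynomial in $R[x_1,\dots,x_n]$ of degree $d\geq 2$. To an additive character $\psi:R\to\CC^*$ one associates the exponential sum
$$E_{f,R,\psi}:=\frac{1}{|R|^n}\sum_{x\in R^n}\psi(f(x)).$$
After passing to a quotient of $R$, we may suppose that $\psi$ is {\em primitive}, i.e., that its kernel contains no non-zero ideal. Since $E_{f,R,\psi}$ is the product of the corresponding sums over the local factors of $R$, the main case is that of a local ring, say with maximal ideal $\fm$. We then denote by $s=s(f)$ the dimension of the affine variety defined by the partial derivatives of the degree $d$ part of $f \bmod \fm$.

The classical rings are $\ZZ/N\ZZ$ and the finite fields. If $n=1$ and the non-constant coefficients of $f$ generate $\ZZ/N\ZZ$, then Hua \cite{Hua} proved the bound $O_{d,\epsilon}(N^{-1/d+\epsilon})$, in which $1/d$ is optimal. If $R=\FF_q$, $d$ is invertible and $s=0$, then Deligne \cite[Th\'eor\`eme 8.4]{Deligne}, extending Weil's estimate, proved that
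\begin{equation}\label{deligne}
|E_{f,\FF_q,\psi}|\leq (d-1)^nq^{-n/2}.
\end{equation}
For $R=\ZZ/p^m\ZZ$ and arbitrary $n$, Igusa's conjecture, in the form given by Cluckers and Nguyen \cite{CN}, predicts the exponent $(n-s)/d$. Nguyen \cite{Nguyen1} obtained the exponent $(n-s)/(2(d-1))$. We refer to \cite{Cluckers} for a survey, and to \cite{CMN,Nguyen2,NY} for further results on the conjecture.

These results concern principal ideal rings. Much less is known for rings like $\ZZ[t]/(p^a,t^b)$ or $\FF_q[t_1,t_2]/(g_1,g_2)$. Quadratic Gauss sums \cite{Szechtman} and Kloosterman sums \cite{Nica} have been studied over general finite rings, and square root cancellation is known to fail there \cite{Kingsbury}. For polynomials of higher degree, Bergelson and Best \cite{BB} pointed out the lack of an analogue of Weil's estimate. Their substitute saves a power of the least prime factor of $|R|$, and so it does not improve when a local ring becomes longer. We do not know of an earlier general bound which saves a power of $|R|$. The exponent in such a bound has to depend on the number of generators of $R$ (see Section \ref{section6}), which we record as follows.

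\begin{defn}
For $e\geq 1$, we denote by $\cR_e$ the class of non-zero finite quotients of the rings $\cO[[t_1,\dots,t_{e-1}]]$, where $\cO$ runs over the valuation rings of all non-archimedean local fields. For $R\in\cR_e$ we write $k$ for the residue field, $p$ and $q$ for the characteristic and the cardinality of $k$, and $\ell(R)$ for the length of $R$. Thus $|R|=q^{\ell(R)}$.
\end{defn}

By Cohen's structure theorem, a finite local ring whose maximal ideal is generated by $e$ elements lies in $\cR_{e+1}$, and it lies in $\cR_e$ if $pR=0$ or $p\notin\fm^2$. The local factors of the finite quotients of $\ZZ[t_1,\dots,t_{e-1}]$ lie in $\cR_e$. The question of Hua and Igusa is the case $e=1$ of the following one.

\begin{problem}\label{problem}
Given $n,s,d$ and $e$, for which $\sigma$ do we have $|E_{f,R,\psi}|\leq |R|^{-\sigma}$ for all $R\in\cR_e$ of large length, all primitive $\psi$ and all $f$ with these invariants?
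\end{problem}

We first treat the corresponding counting problem. Let $G=(G_1,\dots,G_u)$ be a tuple of polynomials in $R[x_1,\dots,x_n]$ of degree at most $D$, and let $\overline{G}_i\in k[x_1,\dots,x_n]$ be the degree $D$ part of $G_i\bmod\fm$. If the ideal $(\overline G_1,\dots,\overline G_u)$ has height $r$, we call $G$ a {\em system of type $(n,D,r)$}. We put
$$\delta_R(G):=|R|^{-n}\,\#\{x\in R^n\mid G_1(x)=\dots=G_u(x)=0\}.$$

\begin{thm}[Main theorem 1]\label{mainthm1}
Let $n,D,e\geq 1$ and $\epsilon>0$. There exist $q_0=q_0(n,\epsilon)$ and $N_0=N_0(n,D,e,\epsilon)$ such that the following holds for all $R\in\cR_e$ with $|R|\geq N_0$ and all systems $G$ of type $(n,D,r)$ over $R$.
\begin{itemize}
\item[(i)] If $pR=0$ or $q\geq q_0$, then $\delta_R(G)\leq |R|^{-(1-\epsilon)r/D^e}$.
\item[(ii)] If $r=n$, then $\delta_R(G)\leq |R|^{-n/(5D^e)}$, without any condition on $p$ and $q$.
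\end{itemize}
\end{thm}

The exponent $r/D^e$ is optimal for all $n,D,r,e$. For $n=e=1$ it is the classical exponent for the number of roots of a congruence; see \cite{Konyagin}. Our second theorem answers Problem \ref{problem} asymptotically in the degree, once a bounded set of residue characteristics is excluded.

\begin{thm}[Main theorem 2]\label{mainthm2}
Let $n,e\geq 1$ and $\epsilon>0$. There exists $d_0=d_0(n,e,\epsilon)$ such that for each $d\geq d_0$ there is a number $\ell_0=\ell_0(n,d,e,\epsilon)$ with the following property. If $R\in\cR_e$ satisfies $p\geq d_0$ and $\ell(R)\geq \ell_0$, then
$$|E_{f,R,\psi}|\leq |R|^{-(1-\epsilon)(n-s)/d^e}$$
for all primitive characters $\psi$ and all $f\in R[x_1,\dots,x_n]$ of degree $d$, where $s=s(f)$. For every sufficiently large $d$ and every $s<n$, this becomes false if $1-\epsilon$ is replaced by $1+\epsilon$.
\end{thm}

Note that $p$ may be much smaller than $d$. In arbitrary degree, Main theorem 1 has the following corollaries.

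\begin{cor}\label{alldegrees}
Let $n,e\geq1$, $d\geq 2$ and $\epsilon>0$. Suppose that $R\in\cR_e$ satisfies $pR=0$ or $q\geq q_0(n,\epsilon/2)$, and that $\ell(R)$ is large in terms of $n,d,e,\epsilon$. Then, for $\psi$ primitive and $f$ of degree $d$,
$$|E_{f,R,\psi}|\leq |R|^{-(1-\epsilon)(n-s)/(2(d-1)^e)}.$$
\end{cor}

\begin{cor}\label{global}
Let $n,e\geq 1$ and $d\geq 2$. There exists $C=C(n,d,e)$ with the following property. Let $R$ be a finite quotient of $\ZZ[t_1,\dots,t_{e-1}]$ in which $d$ is invertible, $\psi$ a primitive character of $R$, and $f\in R[x_1,\dots,x_n]$ a polynomial of degree $d$ whose degree $d$ part is non-singular modulo each maximal ideal. Then
$$|E_{f,R,\psi}|\leq C\,|R|^{-n/(20(d-1)^e)}.$$
\end{cor}

We do not find the exact answer to Problem \ref{problem} for a fixed $d$, and in particular we do not prove Igusa's conjecture. If $d-1$ is prime, Corollary \ref{alldegrees} is within a factor $2$ of the answer. The examples showing that Main theorem 2 is optimal have $p<d$. For the quotients of one fixed ring $\cO[[t_1,\dots,t_{e-1}]]$, we only show that the exponent is optimal up to a factor $e^e$.

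\medskip
For $e\geq 2$ the ideals of a given colength move in families. The sums $E_{f,R,\psi}$ are then no longer the oscillatory integrals of a fixed polynomial over a local field, and the usual approach through resolution of singularities and Igusa zeta functions does not apply. To prove Main theorem 1, we expand $G(x)$ in the monomials in $t_1,\dots,t_{e-1}$ and select among the coefficients a system over $\cO$ with no zeros at infinity. (For $k[t]/(t^m)$ such coefficients are the jet polynomials, by means of which exponential sums are described in \cite[Section 4]{NV}.) The number of variables of this system is unbounded, so we need a volume estimate with a good dependence on the dimension. We obtain it from an interpolation determinant, in the manner of \cite{BP,HB}. It is a counterpart for Haar measure of the pull-back formula for the transfinite diameter of DeMarco and Rumely \cite{DR}.

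The standard stationary phase argument then gives Corollary \ref{alldegrees}. It loses a factor $2$, because it only sees the gradient of $f$ in a quotient of $R$ of half the length. To recover this factor, we show that the sum is concentrated on the points where the gradient is killed by an ideal of very small colength. This ideal varies with the point, and summing over all possible ideals would cost more than we gain. Instead, we use that a high power of a random element lies in it with a rather large probability.

In Section \ref{section2} we prove the lemmas on finite local rings that we need. Main theorem 1 is proved in Section \ref{section3}. In Section \ref{section4} we deduce the two corollaries and a first derivative test. Section \ref{section5} contains the upper bound of Main theorem 2, and Section \ref{section6} the examples showing optimality.

\section{Finite local rings and multiplicities}\label{section2}

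\subsection{Setup, lengths and primitive characters}

We write $\NN=\{0,1,\dots\}$. The symbols $\Mean$ and $\Prob$ denote mean and probability; on a finite or compact group they refer to the Haar measure of mass $1$. For a valuation ring $\cO$ as above, $\pi$ is a uniformizing parameter, $\ord$ is the valuation and $|z|=q^{-\ord z}$.

The class $\cR_e$ is stable under taking non-zero quotients, and the type of a system does not change under this operation. Let $R\in\cR_e$. We denote the length of an $R$-module by $\ell(\cdot)$, and for $a\in R$ we put
$$\rk(a):=\ell(aR)=\ell(R/\Ann(a))=\ell(R)-\ell(R/aR).$$
Then $\rk(a+b)\leq\rk(a)+\rk(b)$ and $\ell(R/abR)\leq\ell(R/aR)+\ell(R/bR)$.

Suppose that $R$ has a primitive character $\psi$. The map sending $a$ to the character $x\mapsto\psi(ax)$ is injective, hence it is a bijection from $R$ onto its dual group. The characters which are trivial on an ideal $H$ correspond to the elements of $\Ann(H)$. Therefore
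\begin{equation}\label{duality}
\ell(\Ann(H))=\ell(R)-\ell(H)\qquad\text{and}\qquad \Ann(\Ann(H))=H.
\end{equation}
In particular $\Ann(\fm)$ has length $1$. Conversely, if $\Ann(\fm)$ has length $1$, for instance if $R$ is a complete intersection, then every character which is non-trivial on $\Ann(\fm)$ is primitive.

\subsection{Elements with a small cokernel}

We recall three facts on Hilbert--Samuel multiplicities, which we denote by $\mult$. Let $A'$ be a regular local ring of dimension $e$ with infinite residue field, and let $I,\fh$ be ideals primary to its maximal ideal.
\begin{itemize}
\item[(M1)] (Rees \cite{Rees}) There are finitely many discrete valuations $v$ centred at the maximal ideal, and positive integers $d_v$, such that $\mult(I;A'/yA')=\sum_v d_v\,v(y)$ for all non-zero $y$ in the maximal ideal.
\item[(M2)] (Teissier, Rees--Sharp \cite{RS}; see \cite[Sections 17.4 and 17.7]{SH}) For a sufficiently general $z\in\fh$, the number $\mult(I;A'/zA')$ is the mixed multiplicity of $I$, taken $e-1$ times, and $\fh$. It is at most $\mult(I)^{1-1/e}\mult(\fh)^{1/e}$.
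\item[(M3)] (Lech \cite{Lech}) We have $\mult(I)\leq e!\,\ell(A'/I)$.
\end{itemize}
For $e=1$ these statements are trivial. From now on we put $C_e:=6\,e!$.

\begin{lem}\label{generic}
Let $A=\cO[[t_1,\dots,t_{e-1}]]$, with maximal ideal $\fm_A$, and let $R=A/I\in\cR_e$.
\begin{itemize}
\item[(i)] For each proper ideal $H$ of $R$, we have
$$\Mean_{y\in H}\ell(R/yR)\leq \tfrac12 C_e\,\ell(R)^{1-1/e}\,\ell(R/H)^{1/e}.$$
\item[(ii)] There exists $t\in\fm_A\setminus\fm_A^2$ with $\ell(R/tR)\leq C_e\,\ell(R)^{1-1/e}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\fh\subset A$ be the preimage of $H$. We may take the mean over $y\in\fh\setminus\{0\}$. We apply (M1)--(M3) to the extensions of $I$ and $\fh$ to $A'=A[X]_{\fm_AA[X]}$; this extension preserves colengths. Since $A'/yA'$ is Cohen--Macaulay,
$$\ell(R/yR)\leq\mult(I;A'/yA')=\sum_vd_v\,v(y).$$
Fix $v$, and denote by $v(\fh)$ and $v(\fm_A)$ its minima on these ideals. The ideals
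$$\fh_j=\{y\in\fh\mid v(y)\geq v(\fh)+jv(\fm_A)\},\qquad j\geq0,$$
are strictly decreasing, since each value $v(\fh)+jv(\fm_A)$ is attained on $\fh$. So $\fh_j$ has index at least $2^j$ in $\fh$, and
$$\Mean_{y\in\fh}v(y)\leq v(\fh)+v(\fm_A)\sum_{j\geq0}2^{-j}\leq 3v(\fh).$$
With $z$ as in (M2) we have $v(\fh)\leq v(z)$ for all $v$. Hence the mean of $\ell(R/yR)$ is at most $3\mult(I;A'/zA')$, and we conclude by (M2) and (M3).

(ii) Take $H=\fm$ in (i), and note that $\fm_A\setminus\fm_A^2$ has at least half of the measure of $\fm_A$.
\end{proof}

\subsection{Large nilpotent ideals}

The ideal in the next lemma plays the role of the ideal $(\pi^{\lceil h/m\rceil})$ of $\cO/(\pi^h)$.

\begin{lem}\label{nilpotent}
Let $R\in\cR_e$ and $m\geq 2$. There exists an ideal $H$ of $R$ with $H^m=0$ and
$$\ell(R/H)\leq \ell(R)/m+C_e\,\ell(R)^{1-1/e}.$$
\end{lem}

\begin{proof}
Take $t$ as in Lemma \ref{generic}(ii). Put $K_i=\Ann(t^i)$ and $\nu_i=\ell(K_i/K_{i-1})$. Multiplication by $t^j$ embeds $K_{i+j}/K_{i+j-1}$ in $K_i/K_{i-1}$. So the sequence $(\nu_i)_{i\geq1}$ is non-increasing. Its sum is $\ell(R)$, and $\nu_1=\ell(R/tR)$. We define
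$$H:=\sum_{j\geq 1}t^jK_{mj}.$$
If $j_1\leq\dots\leq j_m$, then $t^{j_1+\dots+j_m}K_{mj_1}=0$. Hence $H^m=0$.

For $i\geq 1$, put $j=\lceil i/(m-1)\rceil$. Then $i+j\leq mj$, so $t^jK_{i+j}\subset H\cap K_i$, and the image of $H\cap K_i$ in $K_i/K_{i-1}$ has length at least $\nu_{i+j}$. When $i$ varies, $i+j$ runs once through the positive integers that are not congruent to $1$ modulo $m$. Consequently
$$\ell(R/H)\leq\nu_1+\nu_{m+1}+\nu_{2m+1}+\dots\leq\nu_1+\ell(R)/m.\qedhere$$
\end{proof}

For Corollary \ref{global} we also need a version for short rings.

\begin{lem}\label{squarezero}
Suppose that $R\in\cR_e$ has a primitive character and that $\ell(R)\geq2$. Then there exists an ideal $H$ with $H^2=0$ and $\ell(H)\geq\max\{1,\ell(R)/2-1\}\geq\ell(R)/4$.
\end{lem}

\begin{proof}
Take $H$ maximal among the ideals of square zero containing $\Ann(\fm)$, and put $H'=\Ann(H)\supset H$. If $i\geq1$ and $\fm^{i+1}H'\subset H$, then $H+\fm^iH'$ has square zero, and so $\fm^iH'\subset H$. By descending induction, $\fm H'\subset H$. Therefore $x\mapsto x^2$ defines a quadratic form $H'/H\to\Ann(\fm)\simeq k$, which is anisotropic by the maximality of $H$. Since $k$ is finite, we get $2\geq\ell(H'/H)=\ell(R)-2\ell(H)$.
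\end{proof}

\section{Proof of Main theorem 1}\label{section3}

For $0<\theta<1$, we put
$$\kappa=\kappa(\theta,q):=\log_q\int_{\cO}|z|^{-\theta}|dz|=\log_q\frac{1-q^{-1}}{1-q^{\theta-1}}.$$
For fixed $\theta$, this number tends to $0$ when $q\to+\infty$, and in particular it is bounded. Also $\kappa(1/2,q)=\log_q(1+q^{-1/2})\leq1$.

\subsection{A volume estimate over a local field}

\begin{prop}\label{volume}
Let $P_1,\dots,P_m\in\cO[y_1,\dots,y_m]$ have degree at most $\Delta\geq1$. Suppose that the reductions $\overline P_j$ modulo $\pi$ of their degree $\Delta$ parts have no common zero in $\overline k^m\setminus\{0\}$. For $h_1,\dots,h_m\in\NN$, put
$$\Sigma=\{y\in\cO^m\mid \ord P_j(y)\geq h_j\text{ for all }j\}.$$
Then, for $0<\theta<1$,
$$-\log_q\Vol(\Sigma)\geq\frac{\theta}{\Delta}\sum_{j=1}^mh_j-m\kappa .$$
\end{prop}

\begin{proof}
We may suppose that the compact open set $\Sigma$ is not empty. For $T\geq1$, let $\Lambda=\{a\in\NN^m\mid |a|\leq T\}$, where $|a|=a_1+\dots+a_m$, and let $M=\#\Lambda$. For each $j$ we have $\sum_{a\in\Lambda}a_j=MT/(m+1)$. Given points $z_a\in\Sigma$ indexed by $a\in\Lambda$, we consider the determinant
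$$V=\det(z_a^b)_{a,b\in\Lambda}.$$

We first bound $\ord V$ from below, for any choice of the points. The $\overline P_j$ form a homogeneous system of parameters. So $k[y]$ is a free module over $k[\overline P_1,\dots,\overline P_m]$, with a finite basis of monomials $w_i$, say of degree at most $W$. By Nakayama's lemma, the polynomials
$$w_iP_1^{b_1}\cdots P_m^{b_m}\qquad\text{with}\quad\deg w_i+\Delta|b|\leq T$$
form an $\cO$-basis of the polynomials of degree at most $T$. The set of these pairs $(i,b)$ is stable under permutations of the entries of $b$, and $\sum_{(i,b)}(\deg w_i+\Delta|b|)=\sum_{a\in\Lambda}|a|=mMT/(m+1)$. Computing $V$ in this basis, we obtain
\begin{equation}\label{lower}
\ord V\geq\sum_{(i,b)}\sum_jb_jh_j=\frac{\sum_jh_j}{m}\sum_{(i,b)}|b|\geq\frac{\sum_jh_j}{\Delta}\,M\Bigl(\frac{T}{m+1}-\frac Wm\Bigr).
\end{equation}

Next we choose the points at random. Let $Y=(Y_1,\dots,Y_m)$ be uniformly distributed on $\Sigma$. Denote by $\rho_j$ the conditional density of $Y_j$ given $Y_1,\dots,Y_{j-1}$, evaluated at $Y$. Then $\rho_1\cdots\rho_m=1/\Vol(\Sigma)$. Choose elements $z(i)\in\cO$, $i\in\NN$, independently with the law of $Y_1$. Inductively, choose the elements $z(a_1,\dots,a_{j-1},i)$, $i\in\NN$, independently with the conditional law of $Y_j$ given that
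$$(Y_1,\dots,Y_{j-1})=\bigl(z(a_1),z(a_1,a_2),\dots,z(a_1,\dots,a_{j-1})\bigr).$$
Each point $z_a:=(z(a_1),\dots,z(a_1,\dots,a_m))$ has the law of $Y$. For $b\in\Lambda$, the Newton polynomial
$$N_b(y)=\prod_{j=1}^m\ \prod_{0\leq i<b_j}\bigl(y_j-z(b_1,\dots,b_{j-1},i)\bigr)$$
is the sum of $y^b$ and a linear combination of proper divisors of $y^b$. It vanishes at $z_a$ if $a$ precedes $b$ lexicographically. Hence $V=\prod_{a\in\Lambda}N_a(z_a)$, and
\begin{equation}\label{mean}
\Mean\ord V=\frac{MT}{m+1}\sum_{j=1}^m\Mean\ord(Y_j-Y_j'),
\end{equation}
where $Y'_j$ is a conditionally independent copy of $Y_j$ given $Y_1,\dots,Y_{j-1}$. Integrating first over $Y_j$, we see that $\Mean\bigl(|Y_j-Y'_j|^{-\theta}/\rho_j\bigr)\leq q^\kappa$. So Jensen's inequality gives
$$\theta\Mean\ord(Y_j-Y_j')\leq\Mean\log_q\rho_j+\kappa.$$
The sum of the right-hand sides over $j$ is $-\log_q\Vol(\Sigma)+m\kappa$. We conclude by comparing (\ref{lower}) with (\ref{mean}) and letting $T\to+\infty$.
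\end{proof}

\subsection{Coefficient polynomials}

\begin{prop}\label{explicit}
Let $R$ be a non-zero finite quotient of $\cO[[t_1,\dots,t_{e-1}]]$ and put $\mu=\ell(R/\pi R)$. If $G$ is a system of type $(n,D,r)$ over $R$ and $0<\theta<1$, then
$$-\log_q\delta_R(G)\geq\frac{\theta r\,\ell(R)}{D^e}-n\kappa\Bigl\lceil\frac{\mu}{D^{e-1}}\Bigr\rceil .$$
\end{prop}

\begin{proof}
Let $\prec$ be the graded lexicographic order on $\NN^{e-1}$. We start by selecting a set of exponents. For $j\geq0$, consider the $k$-vector space $M_j=\pi^jR/\pi^{j+1}R$. Let $\Gamma_j$ be its set of standard exponents, i.e., the set of $\gamma$ such that the class of $\pi^jt^\gamma$ is not in the span of the classes of the $\pi^jt^{\gamma'}$ with $\gamma'\succ\gamma$. Then $\#\Gamma_j=\dim M_j$, so that $\#\Gamma_0=\mu$ and $\sum_j\#\Gamma_j=\ell(R)$. Multiplying relations by $\pi$ and by monomials, we see that $\Gamma_{j+1}\subset\Gamma_j$ and that $\Gamma_j$ is stable under decreasing the coordinates. Thus $\gamma\mapsto\lfloor\gamma/D\rfloor$ maps $\Gamma_j$ to
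$$B_j:=\{\beta\in\NN^{e-1}\mid D\beta\in\Gamma_j\},$$
whence $\#B_j\geq\#\Gamma_j/D^{e-1}$. Put $h_\beta=\#\{j\mid\beta\in B_j\}$, and let $B$ consist of $\lceil\mu/D^{e-1}\rceil$ elements of $B_0$ with the largest values of $h_\beta$. Since the $B_j$ are nested,
\begin{equation}\label{heights}
\sum_{\beta\in B}h_\beta=\sum_{j\geq0}\min\{\#B,\#B_j\}\geq\frac{\ell(R)}{D^{e-1}}.
\end{equation}

Let $\beta\in B$ and $h=h_\beta$. As $D\beta\in\Gamma_{h-1}$, there is a linear map $M_{h-1}\to\pi^{h-1}\cO/\pi^h\cO$ which sends $\pi^{h-1}t^{D\beta}$ to $\pi^{h-1}$ and kills $\pi^{h-1}t^\gamma$ for $\gamma\succ D\beta$. Because $\cO/\pi^h\cO$ is self-injective, this map extends to $R/\pi^hR$. We obtain an $\cO$-linear map $\lambda_\beta:R\to\cO/\pi^{h_\beta}\cO$ with
\begin{equation}\label{triangular}
\lambda_\beta(t^{D\beta})\equiv1\bmod\pi,\qquad\lambda_\beta(t^\gamma)\equiv0\bmod\pi\quad\text{for }\gamma\succ D\beta.
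\end{equation}

Now fix $x\in R^n$. For $y=(y_\beta)_{\beta\in B}$ with $y_\beta\in\cO^n$, put $x(y)=x+\sum_{\beta\in B}y_\beta t^\beta$. We apply $\lambda_\beta$ to the coefficients of the polynomial $G_i(x(y))\in R[y]$, and lift the result to a polynomial $P_{i\beta}\in\cO[y]$ of degree at most $D$. Let $\overline P_{i\beta}$ be the reduction of its degree $D$ part. If $\xi\in(\overline k^n)^B$ satisfies $\xi_{\beta'}=0$ for all $\beta'\prec\beta$, then
\begin{equation}\label{leading}
\overline P_{i\beta}(\xi)=\overline G_i(\xi_\beta).
\end{equation}
Indeed, the value of the degree $D$ part of $G_i$ at $\sum_{\beta'}\xi_{\beta'}t^{\beta'}$, computed in $R\otimes_\cO\overline k$, is $\overline G_i(\xi_\beta)t^{D\beta}$ plus a combination of the $t^\gamma$ with $\gamma\succ D\beta$, and we can use (\ref{triangular}).

We complete these polynomials to a system as in Proposition \ref{volume}. There exist $N\geq1$, forms $Q_1,\dots,Q_r\in k[X_1,\dots,X_u]$ of degree $N$, and forms $F_{r+1},\dots,F_n\in k[x_1,\dots,x_n]$ of degree $ND$, such that
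\begin{equation}\label{sop}
Q_1(\overline G),\dots,Q_r(\overline G),F_{r+1},\dots,F_n
\end{equation}
have no common zero in $\overline k^n\setminus\{0\}$. To see this, note that for $j<r$ no minimal prime of $(Q_1(\overline G),\dots,Q_j(\overline G))$ contains all $\overline G_i$. By homogeneous prime avoidance in $k[X_1,\dots,X_u]$, we find a form $Q_{j+1}$ of positive degree with $Q_{j+1}(\overline G)$ outside these primes. We choose the $F_j$ likewise, and finally take powers to adjust the degrees. We lift the $Q_j$ and $F_j$ to forms over $\cO$ and consider the $n\#B$ polynomials
$$Q_j(P_{1\beta},\dots,P_{u\beta})\quad(j\leq r),\qquad F_j(y_\beta)\quad(j>r),\qquad\beta\in B,$$
in $n\#B$ variables. Their degree is at most $ND$. Let $\xi\neq0$, and let $\beta$ be minimal with $\xi_\beta\neq0$. By (\ref{leading}), the reduced degree $ND$ parts of the $n$ polynomials indexed by $\beta$ take the same values at $\xi$ as the forms (\ref{sop}) at $\xi_\beta$. So they do not all vanish, and Proposition \ref{volume} applies.

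If $G(x(y))=0$, then $\ord P_{i\beta}(y)\geq h_\beta$, and therefore $Q_j(P_{1\beta},\dots,P_{u\beta})$ has order at least $Nh_\beta$ at $y$. We impose no condition on the $F_j(y_\beta)$. This yields
$$-\log_q\Vol\{y\mid G(x(y))=0\}\geq\frac{\theta r}{D}\sum_{\beta\in B}h_\beta-n\kappa\,\#B.$$
The mean of this volume over $x\in R^n$ is $\delta_R(G)$. So the claim follows from (\ref{heights}).
\end{proof}

\begin{proof}[Proof of Main theorem 1]
We write $\ell=\ell(R)$ and may suppose that $r\geq1$ and $\epsilon<1$. If $|R|$ is large, then $q$ or $\ell$ is large. So, for fixed $\theta$,
\begin{equation}\label{small}
\kappa\,\ell^{-1}\leq\kappa\,\ell^{-1/e}\longrightarrow0\qquad\text{when }|R|\to+\infty.
\end{equation}

(i) Take $\theta=1-\epsilon/2$. Proposition \ref{explicit} gives the result as soon as
\begin{equation}\label{goal}
n\kappa\lceil\mu/D^{e-1}\rceil\leq\epsilon\ell/(2D^e).
\end{equation}
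If $pR=0$, then $R$ is a quotient of a power series ring in $e$ variables over $k$. We take the element $t$ of Lemma \ref{generic}(ii) as one of the variables, and $\cO=k[[t]]$. Then $\mu\leq C_e\ell^{1-1/e}$, and (\ref{goal}) follows from (\ref{small}).

For general $R$, choose $q_0$ such that $n\kappa\leq\epsilon/4$ for all $q\geq q_0$. If $e=1$ (so that $\mu=1$) or $\mu\leq\ell/D$, the left-hand side of (\ref{goal}) is at most $\epsilon\ell/(4D^e)+n\kappa$, and we conclude again by (\ref{small}). Otherwise $R/\pi R$ is a ring of characteristic $p$ in $\cR_{e-1}$ with more than $|R|^{1/D}$ elements. By the case already treated,
$$\delta_R(G)\leq\delta_{R/\pi R}(G)\leq q^{-(1-\epsilon)r\mu/D^{e-1}}\leq q^{-(1-\epsilon)r\ell/D^e}.$$

(ii) Take $\theta=1/2$, so that $\kappa\leq1$. If $e=1$ or $\mu\leq\ell/(4D)$, then Proposition \ref{explicit} gives $-\log_q\delta_R(G)\geq n\ell/(4D^e)-n\kappa$, which suffices by (\ref{small}). Otherwise we apply (i) to $R/\pi R$ with $\epsilon=1/5$.
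\end{proof}

\section{Exponential sums in arbitrary degree}\label{section4}

\subsection{Stationary phase and the corollaries}

Let $R\in\cR_e$ have a primitive character $\psi$, and let $H$ be a non-zero ideal with $H^2=0$. For $h$ with coordinates in $H$, we have $f(x+h)=f(x)+\sum_ih_i\partial_if(x)$. Taking the mean over $h$, we find
\begin{equation}\label{stationary}
|E_{f,R,\psi}|\leq\delta_{R/\Ann(H)}(\nabla f).
\end{equation}
Here $\nabla f=(\partial_1f,\dots,\partial_nf)$ is a system of type $(n,d-1,n-s)$, and $R/\Ann(H)$ has length $\ell(H)$ by (\ref{duality}).

\begin{proof}[Proof of Corollary \ref{alldegrees}]
Use (\ref{stationary}) with the ideal of Lemma \ref{squarezero}, and apply Theorem \ref{mainthm1}(i) with $\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The sum is the product of the sums over the local factors $R_i\in\cR_e$ of $R$, and $\psi$ is primitive on each of them. There is $N_1=N_1(n,d,e)$ such that the stated inequality holds for $R_i$ with $C=1$ if $|R_i|\geq N_1$. If $R_i$ is a field, this follows from (\ref{deligne}). If not, it follows from (\ref{stationary}), Lemma \ref{squarezero} and Theorem \ref{mainthm1}(ii). The remaining factors correspond to distinct maximal ideals of $\ZZ[t_1,\dots,t_{e-1}]$ of index less than $N_1$. So their number is bounded in terms of $N_1$ and $e$, and for them the trivial bound suffices.
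\end{proof}

\subsection{A first derivative test}

The constant in the following proposition is poor. This will not matter, since we use it only for a degree $J$ that is independent of $d$.

\begin{prop}\label{test}
For all $n,e,J\geq1$ there exists $C=C(n,e,J)\geq1$ with the following property. Let $R\in\cR_e$ with $p>J$, let $\psi$ be a primitive character, and let $P\in R[u_1,\dots,u_n]$ have degree at most $J$. If $c\geq1$ and $|E_{P,R,\psi}|\geq q^{-c}$, then $\rk(\partial_iP(0))\leq Cc$ for all $i$.
\end{prop}

\begin{proof}
We use induction on $J$. If $J=1$, then the sum vanishes unless all $\partial_iP(0)$ are zero. Let $J\geq2$. Below, implied constants depend only on $n,e,J$.

Let $P_J$ be the degree $J$ part of $P$, and let $\Phi(h_1,\dots,h_J)$ be the $J$-fold difference of $P$, which is a multilinear form on $R^n$. Weyl differencing gives
$$|E_{P,R,\psi}|^{2^{J-1}}\leq\Mean_{h_1,\dots,h_J\in R^n}\psi(\Phi(h_1,\dots,h_J)).$$
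The mean over a single $h_j$ is the mean of a character. So it is $0$ or $1$, and it does not decrease if we restrict $h_j$ to a subgroup (cf.\ \cite{Lovett}). Let $a\neq0$ be the coefficient of a monomial $u^\alpha$ in $P_J$. Restricting the $h_j$ one after the other to suitable coordinate axes, we replace $\Phi$ by $\alpha!\,a\,h_1\cdots h_J$ with $h_j\in R$. As $\alpha!$ is a unit, we get
$$q^{-2^{J-1}c}\leq\Prob\bigl(h_1\cdots h_{J-1}=0\text{ in }R/\Ann(a)\bigr).$$
Write $h_j=x+y_j$ with $x,y_1,\dots,y_{J-1}$ independent and uniform. For fixed $y_j$, the product is a monic polynomial of degree $J-1$ in $x$. By Theorem \ref{mainthm1}(ii), either $R/\Ann(a)$ has bounded cardinality, or the probability is at most $q^{-\rk(a)/(5J^e)}$. In both cases $\rk(a)=O(c)$. Hence the ideal $\fa$ generated by the coefficients of $P_J$ has length $O(c)$.

The function $\psi(P_J(u))$ only depends on $u$ modulo $\Ann(\fa)$. By (\ref{duality}), it is a linear combination of the characters $\psi(\xi_1u_1+\dots+\xi_nu_n)$ with all $\xi_i\in\fa$, with coefficients of modulus at most $1$. So, for one such $\xi$, the polynomial $P'=P-P_J+\sum_i\xi_iu_i$ satisfies
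$$|E_{P',R,\psi}|\geq q^{-c-n\ell(\fa)}.$$
By induction $\rk(\partial_iP(0)+\xi_i)=O(c)$. Since $\rk(\xi_i)\leq\ell(\fa)$, the claim follows.
\end{proof}

\section{The upper bound in Main theorem 2}\label{section5}

We may suppose that $\epsilon<1$ and $s<n$. Put $\eta=\epsilon/6$. We choose, in this order,
\begin{itemize}
\item[(a)] an integer $J\geq2$ with $C_e(2/J)^{1/e}\leq\eta$,
\item[(b)] an integer $m\geq2$ with $nC\leq\eta m$, where $C=C(n,e,J)$ is as in Proposition \ref{test},
\item[(c)] an integer $d_0>\max\{J,q_0(n,\eta)\}$ with $C_e(2\eta n)^{1/e}/(d_0-1)\leq\eta/m$.
\end{itemize}
These numbers depend only on $n,e,\epsilon$. Let $d\geq d_0$ and $p\geq d_0$, and put
$$\ell=\ell(R),\qquad D=d-1,\qquad c=(n-s)\ell/D^e.$$
Throughout the proof, $\ell$ is large in terms of $n,d,e,\epsilon$. Then $c$ is large as well.

\subsection{Concentration on the almost critical points}

By Lemma \ref{nilpotent}, there is an ideal $H$ with $H^J=0$ and $\ell(R/H)\leq2\ell/J$. By Lemma \ref{generic}(i) and (a), it contains an element $g$ with $\ell(R/gR)\leq\eta\ell$. We have
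$$E_{f,R,\psi}=\Mean_{x\in R^n}\Mean_{u\in R^n}\psi(f(x+gu)).$$
Since $g^J=0$, the polynomial $f(x+gu)$ has degree less than $J$ in $u$. Its linear coefficients are the $g\,\partial_if(x)$. Hence Proposition \ref{test} shows that the inner mean has modulus less than $q^{-c}$, unless $x$ lies in
$$\Omega:=\{x\in R^n\mid\rk(g\,\partial_if(x))\leq Cc\text{ for all }i\}.$$
Consequently
\begin{equation}\label{concentration}
|E_{f,R,\psi}|\leq q^{-c}+\Prob(x\in\Omega).
\end{equation}

\subsection{Counting the almost critical points}

Call $y\in R$ {\em good} if $\ell(R/yR)\leq\eta\ell/m$. We estimate in two ways the proportion $\tau$ of pairs $(x,y)\in R^n\times R$ such that
\begin{equation}\label{pairs}
y\text{ is good}\qquad\text{and}\qquad g\,y^m\,\partial_if(x)=0\quad\text{for all }i.
\end{equation}

Firstly, fix $x\in\Omega$. The ideal $K_x=\bigcap_i\Ann(g\,\partial_if(x))$ has colength at most $nCc$. Lemma \ref{nilpotent} for the ring $R/K_x$, together with (b), gives a proper ideal $H_x$ of $R$ with $H_x^m\subset K_x$ and
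$$\ell(R/H_x)\leq\eta c+C_e(nCc)^{1-1/e}\leq2\eta c.$$
(If $K_x=R$, we take $H_x=\fm$.) By Lemma \ref{generic}(i) and (c),
$$\Mean_{y\in H_x}\ell(R/yR)\leq\frac{C_e}{2}\,\ell^{1-1/e}\Bigl(\frac{2\eta n\ell}{D^e}\Bigr)^{1/e}\leq\frac{\eta\ell}{2m}.$$
So at least half of the elements of $H_x$ are good, and each of these satisfies (\ref{pairs}). Therefore
\begin{equation}\label{first}
\tau\geq\tfrac12\,q^{-2\eta c}\,\Prob(x\in\Omega).
\end{equation}

Secondly, fix a good element $y$. Then $\ell(R/gy^mR)\leq2\eta\ell$, so the ring $R_y=R/\Ann(gy^m)\in\cR_e$ has length at least $(1-2\eta)\ell$. The equations in (\ref{pairs}) say that $\nabla f(x)=0$ in $R_y$. As $q\geq p\geq q_0(n,\eta)$, Theorem \ref{mainthm1}(i) applies to $R_y$, and it yields
\begin{equation}\label{second}
\tau\leq\max_{y\text{ good}}\delta_{R_y}(\nabla f)\leq q^{-(1-\eta)(1-2\eta)c}\leq q^{-(1-3\eta)c}.
\end{equation}

Combining (\ref{concentration}), (\ref{first}) and (\ref{second}), and using that $\eta c\geq2$, we obtain
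$$|E_{f,R,\psi}|\leq3\,q^{-(1-5\eta)c}\leq q^{-(1-\epsilon)c}\leq|R|^{-(1-\epsilon)(n-s)/d^e}.$$
This is the upper bound in Main theorem 2. \qed

\begin{remark}
In one variable, as in Hua's theorem, the leading coefficient need not be a unit. Suppose that $\deg f\leq d$ and that $f'$ is non-zero modulo $\fm$. By Hensel's lemma, $f'$ is the product of a unit of $R[x]$ and a monic polynomial of degree at most $d-1$. So $f'$ divides a monic polynomial of degree $d-1$. We used the leading form of $f$ only to count the zeros of $\nabla f$ in quotients of $R$. Hence the upper bounds of Theorem \ref{mainthm2} and Corollary \ref{alldegrees} hold for such $f$, with $1$ in place of $n-s$.
\end{remark}

\section{Optimality of the exponents}\label{section6}

For Main theorem 1, take $A=\cO[[t_1,\dots,t_{e-1}]]$ with any $\cO$, the ring $R=A/\fm_A^{DN}$, and the system $G=(x_1^D,\dots,x_r^D)$. Every $x$ with $x_1,\dots,x_r\in\fm^N$ is a solution. Since $\ell(A/\fm_A^N)=\binom{N+e-1}{e}$, we get
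$$\delta_R(G)\geq|R|^{-(1+o(1))r/D^e}\qquad\text{when }N\to+\infty.$$
For exponential sums we have the following examples.

\begin{prop}\label{examples}
Let $0\leq s<n$ and $N\geq1$. In both cases below, there exist a primitive character $\psi$ of $R$ and a polynomial $f\in R[x_1,\dots,x_n]$ of degree $d$, with $s(f)=s$, that satisfy the stated inequality.
\begin{itemize}
\item[(i)] If $p<d$, $p\nmid d$ and $R=\FF_p[t_1,\dots,t_e]/(t_1^{pN},\dots,t_e^{pN})$, then
$$|E_{f,R,\psi}|\geq|R|^{-(n-s)/p^e}.$$
\item[(ii)] If $d$ is invertible in $\cO$ and $R=\cO[t_1,\dots,t_{e-1}]/(\pi^{dN},t_1^{dN},\dots,t_{e-1}^{dN})$, then
$$|E_{f,R,\psi}|\geq|R|^{-e^e(n-s)/d^e}.$$
\end{itemize}
\end{prop}

\begin{proof}
Both rings are complete intersections in $\cR_e$, so they have a primitive character $\psi$. In case (i), take $H=(t_1^N,\dots,t_e^N)$. Then $x^p=0$ for all $x\in H$, and $\ell(R/H)=\ell(R)/p^e$. In case (ii), take $H=(\pi^{eN},t_1^{eN},\dots,t_{e-1}^{eN})$. Then $H^d=0$ and $\ell(R/H)\leq(e/d)^e\ell(R)$. In both cases $x^d$ vanishes on $H$, and (\ref{duality}) gives
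$$\Mean_{b\in\Ann(H)}\Mean_{x\in R}\psi(x^d+bx)=\frac1{|R|}\sum_{x\in H}\psi(x^d)=\frac1{|R/H|}.$$
So the inner mean has modulus at least $1/|R/H|$ for some $b$, and we take $f=\sum_{i=1}^{n-s}(x_i^d+bx_i)$.
\end{proof}

\begin{proof}[End of the proof of Main theorem 2]
Let $p$ be the largest prime less than $d$. By the prime number theorem, $p/d\to1$ when $d\to+\infty$. So, for all large $d$, we have $p\geq d_0$, $p\nmid d$ and $1/p^e<(1+\epsilon)/d^e$. The rings in Proposition \ref{examples}(i) have arbitrarily large length. Hence $1-\epsilon$ cannot be replaced by $1+\epsilon$.
\end{proof}

\begin{remark}
If $d-1$ is prime, then Proposition \ref{examples}(i) shows that the exponent in Corollary \ref{alldegrees} cannot be increased beyond $(n-s)/(d-1)^e$. Letting $e\to+\infty$, we see that already for cubic polynomials no positive exponent is valid for all finite local rings.
\end{remark}

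\end{document}
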